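# Semi-Supervised Evaluation of Classification Performance over the Full Range of Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Gronsbell and Cai showed that unlabeled data improve the estimation of the ROC curve of a fitted regression model when the number of predictors $p$ is fixed and the model is correct. We remove both restrictions for logistic working models by combining leave-one-out scores with a weighted imputation correction. With $n$ labels, our estimator is root-$n$ asymptotically normal for the ROC value of the fitted rule whenever $p=o(n)$. For the lasso with $s$ nonzero coefficients, the condition is $s\log(ep/s)=o(n)$, which allows $p\gg n$. These ranges are exact: beyond them, no estimator has the same expansion. Under arbitrary misspecification the estimator is at least as efficient as its supervised counterpart, and it attains the local minimax bound if the imputation is consistent at any rate. We also show that the original semi-supervised estimator can be less efficient than the supervised one under arbitrarily small misspecification.

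# 1. Introduction

In studies based on electronic medical records, predictors are available for a whole cohort, but the outcome is known only for the few patients whose charts have been reviewed. These labels must serve both to train a classifier and to evaluate it. Gronsbell and Cai (2018), hereafter GC, proposed a semi-supervised (SS) estimator of the receiver operating characteristic (ROC) curve for this problem. Their Theorem 1 gives its linear expansion for fixed $p$ and implies a gain over supervised estimation when the working model is correct. They expected the gain to persist under slight misspecification, and they left the case $p\gg n$ open.

To see the difficulty caused by many predictors, consider estimating a true positive rate by leave-one-out cross-validation (CV). The estimator averages $n$ dependent indicators. The covariance of two centered terms is the expected product of the changes that each observation causes in the other's term (Kumar et al., 2013). If deleting an observation moves the coefficients by $\delta_n$, the Cauchy–Schwarz inequality bounds this covariance by $O(\delta_n)$. One needs $o(1/n)$, so that bound is insufficient even for fixed $p$. However, both indicators can change only if both observations lie near the decision boundary. We use this to prove the bound $O(\delta_n^2)$. For logistic regression $\delta_n$ is of order $\sqrt p/n$, which leads to the condition $p=o(n)$.

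Later SS work treats weakly supervised scores (Gao et al., 2024) and covariate shift (Wang et al., 2024), including high-dimensional nuisance models (Zhou et al., 2022). Xu et al. (2025) and Zou, Witten and Williamson (2026) show how to improve a supervised estimator that is already known to be asymptotically linear. Our imputation step is of this kind. It goes back to Robins et al. (1994), and its tuned weights follow Angelopoulos et al. (2023). For the ROC curve of an estimated index, asymptotic linearity is known in fixed dimension (Hsu and Lieli, 2021).

In the CV literature, the central limit theorem of Bayle et al. (2020) uses loss stability, which corresponds to the Cauchy–Schwarz bound above. When $p$ is proportional to $n$, Zou, Rahnama Rad and Maleki (2026) bound the bias and variance for smooth losses, and Pintelas (2026) finds the exact variance in linear regression. Park and Lee (2026) give intervals for the Brier and log losses of correctly specified logistic models in that regime. Under misspecification they treat the log loss of a ridge fit, with $p=o(n^{2/3})$ or a bounded feature norm. These results do not give inference for thresholded accuracy measures.

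In this article we prove the expansion for an ROC value, under misspecification and general sub-Gaussian designs, throughout the range of dimensions in which it can hold. Section 2 gives the set-up. Section 3 presents the estimator and the results. Section 4 gives an example in which the estimator of GC loses efficiency, and Section 5 discusses limitations. Proofs are in the Appendix.

# 2. Problem Set-Up

## 2.1. Data in the SS Setting

Let $D=(y,x)$ have law $P$, where $y\in\{0,1\}$ and $x=(1,x_1,\dots,x_p)^\top$. We observe a set $\mathcal L$ of $n$ independent copies of $D$ and an independent set $\mathcal U$ of $N\ge1$ independent copies of $x$. The law $P$ and the numbers $p$ and $N$ may vary with $n$. There is no restriction on $\rho=N/(n+N)$.

Write $\mathbb P_n,\mathbb P_N$ for the empirical measures and $\mathbb G_n,\mathbb G_N$ for the empirical processes. Put $\mu_a=P(y=a)$ and $\eta(x)=P(y=1\mid x)$.

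## 2.2. The Classification Rule

Let $g(t)=1/(1+e^{-t})$ and $\ell(\theta,D)=\log(1+e^{\theta^\top x})-y\theta^\top x$, where $\theta$ consists of an intercept and a slope vector $\beta$. Let $\theta_0$ minimize $E\ell(\theta,D)$, and put $S=\theta_0^\top x$. We do not assume that $\eta(x)=g(S)$.

For $I\subset\{1,\dots,n\}$, let $\hat\theta_I$ minimize
$$L_I(\theta)+\sum_{j=1}^pw_j|\beta_j|,\qquad L_I(\theta)=n^{-1}\sum_{i\notin I}\ell(\theta,D_i).\tag{2.1}$$
Set $\hat\theta_I=0$ if there is no unique minimizer. We write $\hat\theta$, $\hat\theta_i$ and $\hat\theta_{ij}$ for $I=\emptyset$, $\{i\}$ and $\{i,j\}$. For an integer $1\le s\le p$, define
$$d=s\log(ep/s)+\log n .$$
We consider three fits, each with an associated rate $\epsilon_n$.

* **Maximum likelihood (ML).** Here $w_j=0$, $s=p$ and $\epsilon_n=(d/n)^{1/2}$.
* **One-step penalties**, such as one-step SCAD. Here $s=p$ and $w_j=w(|\tilde\beta_j|)$, where $\tilde\beta$ is the ML slope from the same observations. The function $w$ takes values in $[0,\lambda]$ and has a bounded Lipschitz constant, and $\lambda^2\|\beta_0\|_0\to0$. The rate is $\epsilon_n=(d/n)^{1/2}+\lambda\|\beta_0\|_0^{1/2}$.
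* **Lasso.** Here $\|\beta_0\|_0\le s$, $w_j=\lambda\ge C_\lambda\{d/(sn)\}^{1/2}$ for a sufficiently large constant $C_\lambda$, and $\epsilon_n=\lambda\sqrt s\to0$.

No lower bound on the nonzero coefficients and no selection consistency is required.

## 2.3. Quantities of Interest

Fix $u\in(0,1)$. Let $c(\theta)$ be the threshold at which the score $\theta^\top x$ has false positive rate $u$, and let $R(\theta)=R(\theta,u)$ be the resulting true positive rate. Ties are broken at random.

The *realized* value $R(\hat\theta)$ describes the rule that will be used on future patients. GC study an *averaged* value. Let $\mathrm{TPR}(\theta,q)$ and $\mathrm{FPR}(\theta,q)$ be the rates obtained by flagging the top fraction $q$ of scores. Their target is
$$\overline{\mathrm{ROC}}(u)=E\,\mathrm{TPR}(\hat\theta,\bar q),\quad\text{where}\quad E\,\mathrm{FPR}(\hat\theta,\bar q)=u .$$

Let $e_0=(1,0,\dots,0)^\top$, $c_0=c(\theta_0)$, $\tau_0=\theta_0-c_0e_0$ and $H_a(\theta)=P(\theta^\top x>0,\,y=a)$. Then $f_a(t)=e_0^\top\nabla H_a(\theta_0-te_0)$ is the sub-density of $S$ on $\{y=a\}$. The derivatives of $R$ in $u$ and $\theta$ at $\theta_0$ are
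$$\dot R=\frac{\mu_0f_1(c_0)}{\mu_1f_0(c_0)},\qquad \nabla R=\frac{\nabla H_1(\tau_0)}{\mu_1}-\dot R\,\frac{\nabla H_0(\tau_0)}{\mu_0}.\tag{2.2}$$
With $\chi=1(S>c_0)$ and $A=E\{g'(S)xx^\top\}$, define
$$\phi(y,x)=\frac{y}{\mu_1}\{\chi-R(\theta_0)\}-\dot R\,\frac{1-y}{\mu_0}(\chi-u),\qquad J(y,x)=\nabla R^\top A^{-1}x\{y-g(S)\}.\tag{2.3}$$
The function $\phi$ is the classical influence function for a fixed score (Hsieh and Turnbull, 1996), and $J$ accounts for fitting the score. Both are affine in $y$, so they extend to $y\in[0,1]$.

# 3. SS Estimation of Classification Performance

## 3.1. Estimation

In step I, we pool the leave-one-out scores:
$$\tilde F_a(t)=\frac{\sum_i1(\hat\theta_i^\top x_i>t,\ y_i=a)}{\sum_i1(y_i=a)},\qquad \tilde c=\inf\{t:\tilde F_0(t)\le u\},\qquad \tilde R=\tilde F_1(\tilde c).$$
The supervised estimator is $\tilde R$.

In step II, we use $\mathcal U$. For the realized target, $J$ and its estimate are replaced by zero throughout this step. Put $\psi=\phi+J$.

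Split $\mathcal L$ into halves $\mathcal L_1,\mathcal L_2$. For each $k$, delete $\mathcal L_k$. From the remaining half, compute the fit $\check\theta$, its step I threshold $\check c$ and ROC estimate, the class proportions, and the average Hessian of $\ell$ at $\check\theta$. Estimate $\nabla H_a(\theta_0-te_0)$ by the average of
$$h^{-1}K\{(\check\theta^\top x_i-t)/h\}\,1(y_i=a)\,x_i\tag{3.1}$$
over that half, and call its first coordinate $\check f_a(t)$. Here $K$ is a Lipschitz density with compact support, $h\to0$ and $\epsilon_n/h^2\to0$. Substitution in (2.2) and (2.3) gives $\check\phi_k$, $\check J_k$ and $\check\psi_k$.

From the same half, compute any imputation $\check\eta_k(x)\in[0,1]$. We require only that
$$\|\check\eta_k-\eta^*\|_{L_2(P)}=o_p(1)\tag{3.2}$$
for some deterministic $[0,1]$-valued $\eta^*$, which may differ from $\eta$. The default is a kernel calibration, as in GC:
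$$\check\eta_k(x)=\frac{\check f_1(\check\theta^\top x)}{(\check f_0+\check f_1)(\check\theta^\top x)},\qquad 0/0=0 .$$
We show that it satisfies (3.2) with $\eta^*=E(y\mid S)$. Define
$$Z(x)=\big(\phi(\eta^*(x),x),\,J(\eta^*(x),x)\big)^\top,$$
and let $\check Z_k$ be its plug-in version.

Let $\hat{\mathcal V}(t)$ be the sample variance of the $n$ values $\check\psi_k(D_i)-t^\top\check Z_k(x_i)$, for $i\in\mathcal L_k$ and $k=1,2$. Let $\hat t$ minimize it over $[0,1]^2$. The SS estimator and its variance estimator are
$$\hat R=\tilde R-\frac{\rho}{n}\sum_{k=1}^2\sum_{i\in\mathcal L_k}\hat t^\top\{\check Z_k(x_i)-\mathbb P_N\check Z_k\},\qquad \hat V=(1-\rho)\hat{\mathcal V}(0)+\rho\hat{\mathcal V}(\hat t).$$

## 3.2. Asymptotic Results

Constants denoted by $C$ do not depend on $n$. For some fixed $r>0$, let $\Theta=\{\theta:\|\beta-\beta_0\|\le r\}$, with the intercept unrestricted. We assume the following.

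**(C1)** $\|\theta_0\|\le C$ and $\mu_0,\mu_1\ge1/C$. For every unit vector $v$, the variable $v^\top x$ has sub-Gaussian norm at most $C$ and second moment at least $1/C$.

**(C2)** For $\theta\in\Theta$, unit $v$ and $t<t'$, we have $E\{(v^\top x)^41(t\le\theta^\top x\le t')\}\le C(t'-t)$.

**(C3)** On $\Theta$, the gradients of $H_0$ and $H_1$ are bounded by $C$ and are $C$-Lipschitz. Also $f_0(c_0)\ge1/C$.

The Appendix shows that one suitably smooth direction in $x$ gives (C2) and the smoothness in (C3). The other predictors may be discrete and dependent.

Call a fitting procedure *stable* if there are $\epsilon_n\to0$ and $\delta_n=o(n^{-1/2})$ such that, with probability $1-o(1/n)$,
$$\|\hat\theta_I-\theta_0\|\le C\epsilon_n\quad\text{and}\quad\|\hat\theta_I-\hat\theta\|\le\delta_n\qquad\text{for all }|I|\le2 .$$
In this definition $\hat\theta_I$ may be any function of the labeled observations outside $I$.

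**Theorem 1.** *Assume (C1)–(C3).*

*(a) For every stable procedure, $\sqrt n\{\tilde R-R(\hat\theta)\}=\mathbb G_n\phi+o_p(1)$.*

*(b) If $d=o(n)$, all three fits of Section 2.2 are stable, with $\delta_n=C\sqrt d/n$.*

*(c) For the ML fit with $p=o(n)$, we have $\overline{\mathrm{ROC}}(u)=ER(\hat\theta)+o(n^{-1/2})$ and*
$$\sqrt n\{\tilde R-\overline{\mathrm{ROC}}(u)\}=\mathbb G_n(\phi+J)+o_p(1).$$

From now on, $R^\dagger$ denotes one of two targets. The first is $R(\hat\theta)$ for any of the three fits, with $\psi=\phi$. The second is $ER(\hat\theta)$ for the ML fit, with $\psi=\phi+J$. By Theorem 1(c), the second may be replaced by $\overline{\mathrm{ROC}}(u)$ in the next result.

**Theorem 2.** *Assume (C1)–(C3), $d=o(n)$ and (3.2). Let $t_*$ minimize $\operatorname{var}(\psi-t^\top Z)$ over $[0,1]^2$, and put $b=t_*^\top Z$. Then*
$$\sqrt n(\hat R-R^\dagger)=\mathbb G_n(\psi-\rho b)+\rho\sqrt{n/N}\,\mathbb G_Nb+o_p(1).\tag{3.3}$$
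*The leading term has variance $V=(1-\rho)\operatorname{var}\psi+\rho\operatorname{var}(\psi-b)$, and $\hat V-V=o_p(1)$. If $\liminf V>0$, then $(n/\hat V)^{1/2}(\hat R-R^\dagger)$ converges in law to $N(0,1)$. Moreover:*

*(i) $V\le\operatorname{var}\psi$, whatever $\eta$ and $\eta^*$ are.*

*(ii) The default imputation satisfies (3.2) with $\eta^*=E(y\mid S)$, and gives*
$$V\le(1-\rho)\operatorname{var}\psi+\rho\operatorname{var}\{\psi-E(\phi\mid S)\}.$$
*For the realized target, $V=\operatorname{var}\phi-\rho\operatorname{var}E(\phi\mid S)$.*

*(iii) If $\eta^*=\eta$, then $V$ equals $V^*=\operatorname{var}\psi-\rho\operatorname{var}E(\psi\mid x)$.*

In our notation, GC have $\rho\to1$, and their SS influence function for the ML fit is $\phi+J-E(\phi\mid S)$. Parts (i) and (ii) therefore show that $\hat R$ is at least as efficient as both their estimator and the supervised one, with no assumption on the model. The supervised formula printed as (3.5) in their arXiv version differs from $\phi+J$ by $(\dot R-1)\chi$ plus a constant; Theorem 1(c) gives the correct expression.

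The default imputation attains $V^*$ throughout the range $d=o(n)$ whenever $\eta(x)$ is a function of $S$. For fixed $P$, nearest-neighbor regression satisfies (3.2) with $\eta^*=\eta$ (Stone, 1977). Thus $V^*$ is attainable for every fixed law satisfying (C1)–(C3).

## 3.3. Optimality of the Variance and of the Range

Let $\mathcal N_n(M)$ be the set of laws $Q$ with $|dQ/dP-1|\le M/\sqrt n$. Write $R_Q^\dagger$ for the target computed under $Q$.

**Theorem 3.** *Assume (C1)–(C3), $d=o(n)$ and $V^*\to V_\infty>0$. Every estimator $\mathcal T$ based on $\mathcal L$ and $\mathcal U$ satisfies*
$$\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{Q\in\mathcal N_n(M)}E_Q\min\{n(\mathcal T-R_Q^\dagger)^2,M\}\ge V_\infty .$$
*Equality holds for $\hat R$ when (3.2) holds with $\eta^*=\eta$.*

For the range, let $P_{t,v}$ be the law with $x=(1,z^\top)^\top$, $z$ standard normal in $\mathbb R^p$, and $\eta(x)=g(tv^\top z)$. Here $v$ is a unit vector with at most $s$ nonzero entries. The working model is correct, so $\theta_0$ maximizes $R$ and $J=0$. Conditions (C1)–(C3) hold uniformly over $v$ and over $t$ in compact subsets of $(0,\infty)$.

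**Theorem 4.** *Suppose that $s\log(ep/s)\ge\gamma n$ for some $\gamma>0$. There are $0<t_0<t_1$, depending only on $\gamma$ and $u$, with the following property. Take any fitting procedure, any of the targets $R(\hat\theta)$, $ER(\hat\theta)$ and $\overline{\mathrm{ROC}}(u)$, and either $b=0$ or $b=E(\phi\mid x)$. Then no estimator satisfies (3.3) along every sequence $P_{t_n,v_n}$ with $t_n\in[t_0,t_1]$.*

The theorem also applies along subsequences. Hence the supervised and efficient expansions are achievable over these models if and only if $s\log(ep/s)=o(n)$. Taking $s=p$ gives the condition $p=o(n)$.

# 4. An Example under Misspecification

We show that the estimator of GC can lose efficiency even when the limiting score is perfectly calibrated. Let $k$ be a smooth symmetric density that is positive on $(-1,1)$ and zero elsewhere. For $0<\sigma<1$, let $x_1$ have density $f(t)=\{k(t)+\sigma^{-1}k(t/\sigma)\}/2$, and let $x_2$ be an independent fair sign. For any fixed $0<\delta\le1/4$, set
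$$\eta(x)=g(x_1)+\delta x_2(Ex_1^2-x_1^2).$$
The score equations hold at $\theta_0=(0,1,0)^\top$. Thus $S=x_1$, $E(y\mid S)=g(S)$ and $|\eta-g(S)|\le\delta$.

Take the ML fit and $u=P(S>0\mid y=0)$. By symmetry, $\mu_1=1/2$, $c_0=0$, $\dot R=1$ and $R(\theta_0)=1-u$. Formulas (2.2) and (2.3) give
$$b_S:=E(\phi\mid S)=2\{u-g(-|S|)\},\qquad J=\kappa x_2\{y-g(S)\},\qquad \kappa=\frac{4\delta f(0)ES^2}{Eg'(S)}.$$
Since $E(J\mid S)=\kappa\delta(ES^2-S^2)$, the asymptotic variance of the GC estimator minus that of the supervised estimator is
$$\operatorname{var}(\phi+J-b_S)-\operatorname{var}(\phi+J)=2\kappa\delta\operatorname{cov}(S^2,b_S)-Eb_S^2 .$$
As $\sigma\to0$, the covariance has a positive limit, because $b_S$ increases strictly with $|S|$. Meanwhile $b_S$ stays bounded and $\kappa\to\infty$. The difference therefore tends to $+\infty$, however small $\delta$ is.

Recoding the predictors as $(x_1-x_2-1,\,x_2)$ makes every coefficient nonzero. The example thus also applies to the oracle-type penalized fits of GC.

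# 5. Discussion

Neither fixed dimension nor a correct model is needed for safe use of unlabeled data in ROC analysis. Leave-one-out scores give the expansion up to the dimension at which consistent fitting becomes impossible. Estimating two weights in the imputation step prevents the loss seen in Section 4.

Like Theorem 1 of GC, our results concern a fixed $u$ and labels missing completely at random. We verified stability for the logistic link with deterministic tuning parameters. Other links, the adaptive lasso and data-driven tuning would each need their own verification. For penalized fits we treated only the realized target. Finally, Theorem 4 excludes the expansion (3.3), but it does not exclude inference with a different variance when $p$ is proportional to $n$, such as Park and Lee (2026) obtain for smooth losses.

# Appendix

By (C3) and the implicit function theorem, $c(\theta)$, $R(\theta,u)$ and $\mathrm{FPR}(\theta,q)$ have bounded Lipschitz derivatives in all arguments. This holds on neighborhoods of fixed size around $\theta_0$, $u$ and $q_0=P(S>c_0)$.

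We first give the sufficient condition mentioned in Section 3.2. Assume (C1), and suppose that $x=x'+\zeta w$. Here $\zeta$ is a random scalar, and $w$ is deterministic with zero intercept coordinate, $\|w\|\le C$ and $\theta_0^\top w\ge1/C$. Suppose that the conditional sub-density $q_a(t)$ of $\zeta$ on $\{y=a\}$, given $x'$, is continuously differentiable with $(1+t^6)(q_a+|q_a'|)\le C$.

For small $r$, the quantity $\theta^\top w$ is bounded below on $\Theta$, and conditioning on $x'$ gives (C2). Also $H_a(\theta)=E\int_\varsigma^\infty q_a$, where $\varsigma=-\theta^\top x'/\theta^\top w$. In a direction $v$,
$$\partial_v\varsigma=-(v^\top x'+\varsigma v^\top w)/\theta^\top w,\qquad \partial_v^2\varsigma=-2(v^\top w)\,\partial_v\varsigma/\theta^\top w .$$
The decay of $q_a$ and $q_a'$ absorbs the powers of $\varsigma$. Hence $H_a$ has bounded gradient and Hessian on $\Theta$.

## A. Proof of Theorem 1(a)

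**Lemma 1.** *Assume (C2). For $1\le|I|\le2$, let $\tau_I\in\Theta$ be a function of the labeled observations outside $I$. Suppose that $\|\tau_i-\tau_0\|\le\epsilon$ and $P(\|\tau_i-\tau_{ij}\|>\delta)\le\pi$ for all $i\ne j$. Put $G(D,\tau)=1(\tau^\top x>0,\,y=a)-H_a(\tau)$. Then*
$$E\Big[n^{-1/2}\sum_{i=1}^n\{G(D_i,\tau_i)-G(D_i,\tau_0)\}\Big]^2\le C(\epsilon+n\delta^2+n\pi).$$

*Proof.* Fix $\tau\in\Theta$ and $\|v\|\le\delta$. By (C2) in the direction $e_0$, the density of $\tau^\top x$ is bounded by $C$. By (C2) in the direction of $v$, for $w>0$,
$$P(w\le|\tau^\top x|\le|v^\top x|)\le E\Big\{\frac{(v^\top x)^4}{(\tau^\top x)^4}1(|\tau^\top x|\ge w)\Big\}\le C\delta^4w^{-3}.$$
Splitting at $|\tau^\top x|=\delta$ gives, for all $w\ge0$,
$$P(w\le|\tau^\top x|\le|v^\top x|)\le C\min(\delta,\delta^4w^{-3}).\tag{A.1}$$
The indicators $1(\tau^\top x>0)$ and $1\{(\tau+v)^\top x>0\}$ can differ only if $|\tau^\top x|\le|v^\top x|$.

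Let $\xi_i$ be the $i$th summand in the lemma. It has mean zero given all observations other than $D_i$. By (A.1) with $\epsilon$ in place of $\delta$, we have $E\xi_i^2\le C\epsilon$.

For $i\ne j$, define $\xi_i'$ and $\xi_j'$ by using $\tau_{ij}$ in place of $\tau_i$ and $\tau_j$. Since $\xi_i'$ does not involve $D_j$, we have $E\xi_i'\xi_j=E\xi_i'\xi_j'=0$. Likewise $E\xi_i\xi_j'=0$. This gives the identity of Kumar et al. (2013), in deletion form:
$$E\xi_i\xi_j=E(\xi_i-\xi_i')(\xi_j-\xi_j').$$

Condition on all observations except $D_i$ and $D_j$, so that $\tau=\tau_{ij}$ is fixed. Then $v_j=\tau_i-\tau$ is a function of $D_j$, and $v_i=\tau_j-\tau$ is a function of $D_i$. Replace either vector by zero when its norm exceeds $\delta$. This changes the unconditional expectation by at most $C\pi$.

After this replacement, (A.1) gives
$$|\xi_i-\xi_i'|\le1(B_i)+C\delta,\qquad B_i=\{|\tau^\top x_i|\le|v_j^\top x_i|\},\qquad P(B_i)\le C\delta,$$
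and likewise with $i$ and $j$ exchanged. Conditioning also on $D_j$, apply (A.1) with $w=|\tau^\top x_j|$. Since $\tau^\top x_j$ has bounded density,
$$P(B_i,\ |\tau^\top x_j|\le|\tau^\top x_i|)\le C\int_0^\infty\min(\delta,\delta^4w^{-3})\,dw\le C\delta^2 .$$
Exchanging $i$ and $j$ and adding yields $P(B_i\cap B_j)\le C\delta^2$. Thus $|E\xi_i\xi_j|\le C(\delta^2+\pi)$. Summing over $i$ and $j$ proves the lemma. ∎

For a stable procedure, put $\tau_I=\hat\theta_I-c(\hat\theta_I)e_0$ if $\|\hat\theta_I-\theta_0\|\le C\epsilon_n$, and $\tau_I=\tau_0$ otherwise. Fix $z\in\mathbb R$. On the stability event, uniformly in $i$,
$$H_a(\tau_i-ze_0/\sqrt n)=H_a(\tau_\emptyset)-zf_a(c_0)/\sqrt n+o(n^{-1/2}).$$
Lemma 1, applied to $\tau_I-ze_0/\sqrt n$, therefore gives
$$\frac1n\sum_i1(\tau_i^\top x_i>z/\sqrt n,\ y_i=a)=H_a(\tau_\emptyset)+\frac{\mathbb G_n\{\chi1(y=a)\}-zf_a(c_0)+o_p(1)}{\sqrt n}.\tag{A.2}$$
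The left side is monotone in $z$ and $f_a(c_0)$ is bounded, so (A.2) holds uniformly for bounded $z$.

On the same event, $\hat\theta_i^\top x_i-c(\hat\theta)=\tau_i^\top x_i+O(\delta_n)$ uniformly in $i$. As $\sqrt n\delta_n\to0$, we may replace $\tau_i^\top x_i$ in (A.2) by $\hat\theta_i^\top x_i-c(\hat\theta)$. Dividing by the class proportions gives, uniformly for bounded $z$,
$$\sqrt n\Big[\tilde F_a\{c(\hat\theta)+z/\sqrt n\}-\frac{H_a(\tau_\emptyset)}{\mu_a}\Big]=\mathbb G_n\phi_a-\frac{zf_a(c_0)}{\mu_a}+o_p(1),$$
where $\phi_a=1(y=a)\{\chi-H_a(\tau_0)/\mu_a\}/\mu_a$.

The centering $H_a(\tau_\emptyset)/\mu_a$ equals $u$ for $a=0$ and $R(\hat\theta)$ for $a=1$. Since $f_0(c_0)\ge1/C$, the case $a=0$ yields
$$\sqrt n\{\tilde c-c(\hat\theta)\}=\mu_0\mathbb G_n\phi_0/f_0(c_0)+o_p(1).\tag{A.3}$$
Substituting this in the case $a=1$ gives $\mathbb G_n(\phi_1-\dot R\phi_0)+o_p(1)=\mathbb G_n\phi+o_p(1)$. ∎

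## B. Proof of Theorem 1(b)

Let $B\ge2$ be a constant to be chosen. Call a vector *sparse* if it has at most $Bs$ nonzero entries. We claim that there are constants $\kappa_1,C_1>0$, independent of $B$, and an event $\mathcal E$ of probability $1-O(n^{-3})$ on which
$$\mathbb P_n(v^\top x)^2\le C_1\|v\|^2,\qquad\max_i|v^\top x_i|\le C\sqrt d\,\|v\|,\qquad\max_{|T|\le s}\|\{\nabla L_I(\theta_0)\}_T\|\le C_1\sqrt{d/n},\tag{B.1}$$
$$v^\top\nabla^2L_I(\theta)v\ge\kappa_1\|v\|^2.\tag{B.2}$$
These hold for all $|I|\le2$ and all sparse $v,\theta$ with $\|\theta-\theta_0\|\le1$.

For (B.1), use sub-Gaussian and Bernstein tail bounds, a net of the unit sphere on each support, and a union bound over $\exp\{O(d)\}$ choices (Vershynin, 2018, Chapters 2 and 4). The vector $\nabla\ell(\theta_0,D)$ is centered and sub-Gaussian even under misspecification. The constant $C_1$ is free of $B$ because $d/n\to0$.

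For (B.2), the Paley–Zygmund inequality gives $\kappa_2>0$ with $P(|v^\top x|\ge\kappa_2)\ge3\kappa_2$ for all unit $v$. On each support, these events form a class of VC dimension $O(Bs)$. The expected uniform deviation of their empirical frequencies is $O\{(Bs/n)^{1/2}\}$ (Vershynin, 2018, Section 8.3). The bounded differences inequality and a union bound then give $\mathbb P_n(|v^\top x|\ge\kappa_2)\ge2\kappa_2$ for all sparse unit $v$. By (B.1), $\mathbb P_n(|\theta^\top x|>C_2)\le\kappa_2/2$ for a large constant $C_2$. Hence (B.2) holds with $\kappa_1=g'(C_2)\kappa_2^3$.

Work on $\mathcal E$, fix $I$, and let $\mathcal Q$ be the objective (2.1).

*ML and one-step fits.* Every vector is sparse. For $\|v\|\le1$,
$$\mathcal Q(\theta_0+v)-\mathcal Q(\theta_0)\ge\kappa_1\|v\|^2/2-C\epsilon_n\|v\|.$$
By convexity and (B.2), there is a unique minimizer, and it lies within $C\epsilon_n$ of $\theta_0$.

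*Lasso.* Sparsity bounds and this level of tuning are familiar from linear regression (Bickel et al., 2009; Bellec et al., 2018). We give a direct argument. Let $\mathcal A$ consist of the intercept and the support of $\beta_0$, so that $|\mathcal A|\le2s$. Call $T$ *admissible* if $\mathcal A\subseteq T$ and $|T|\le Bs/2$.

Write $\nabla L_I(\theta_0)=\xi'+\xi''$, where $\xi'$ retains the $s$ entries of largest magnitude. If $C_\lambda\ge2C_1$, then $\|\xi'\|\le\lambda\sqrt s/2$, and hence $\|\xi''\|_\infty\le\lambda/2$. For $\|v\|\le1$ supported on an admissible $T$,
$$\begin{aligned}\mathcal Q(\theta_0+v)-\mathcal Q(\theta_0)&\ge\frac{\kappa_1}2\|v\|^2-\frac{\lambda\sqrt s}2\|v\|-\frac\lambda2\|v\|_1+\lambda\|v_{\mathcal A^c}\|_1-\lambda\|v_{\mathcal A}\|_1\\&\ge\frac{\kappa_1}2\|v\|^2-3\lambda\sqrt s\,\|v\|.\end{aligned}$$
So $\mathcal Q$ has a unique minimizer $\theta^T$ among vectors supported on $T$, and $\|\theta^T-\theta_0\|\le6\lambda\sqrt s/\kappa_1$.

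Let $E_T=\{j:|\nabla_jL_I(\theta^T)|\ge\lambda\}$. For any $E'\subseteq E_T$ with $|E'|\le Bs$, (B.1) gives
$$\lambda\sqrt{|E'|}\le\lambda\sqrt{|E'|}/2+\lambda\sqrt s/2+C_1\|\theta^T-\theta_0\|.$$
Thus $|E'|\le B_0s$, where $B_0=(1+12C_1/\kappa_1)^2$. Choose $B=2B_0+4$. It follows that $|E_T|\le B_0s$, so $T'=\mathcal A\cup E_T$ is admissible.

Now take an admissible $T$ that minimizes $\mathcal Q(\theta^T)$. The optimality conditions show that $\theta^T$ is supported on $T'$, so $\theta^T=\theta^{T'}$. This vector satisfies the optimality conditions on $T'$, and its gradient coordinates outside $T'$ are strictly smaller than $\lambda$ in magnitude. It is therefore the unique global minimizer.

*Deletion.* In all three cases, $v=\hat\theta-\hat\theta_I$ and the segment between the two fits are sparse. Let $w$ and $w'$ be their vectors of penalty weights. Subtracting the optimality conditions and using (B.2) gives
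$$\kappa_1\|v\|^2\le n^{-1}\sum_{i\in I}|v^\top x_i|+\|w-w'\|\,\|v\|.$$
For ML and the lasso $w=w'$, so $\|v\|\le C\sqrt d/n$ by (B.1). For one-step fits, the ML case gives $\|w-w'\|\le C\sqrt d/n$, and the same bound follows. Finally, $\sqrt d/n=o(n^{-1/2})$. ∎

## C. Proof of Theorem 1(c)

We consider the ML fit. Taking expectations in (B.2) shows that $\|A^{-1}\|\le C$. For a deterministic bounded vector $\omega$, $|I|\le1$ and any random $\theta$ with $\|\theta-\theta_0\|=o_p(1)$,
$$\|\{\nabla^2L_I(\theta)-A\}\omega\|=o_p(1).\tag{C.1}$$
Indeed, at $\theta=\theta_0$ the mean square is $O(p/n)$. By (B.1) and two applications of Cauchy–Schwarz, replacing $\theta_0$ by $\theta$ adds at most
$$C\big[\mathbb P_n\{(\theta-\theta_0)^\top x\}^2\big]^{1/4}\big[\mathbb P_n(\omega^\top x)^4\big]^{1/4}=o_p(1).$$
Here we used that $g'$ is bounded and Lipschitz.

**Lemma 2.** *Let $\Phi$, which may depend on $n$, take values in $[0,1]$. Suppose that its gradient is bounded by $C$ and is $C$-Lipschitz on a ball of fixed radius about $\theta_0$. Put $\omega=A^{-1}\nabla\Phi(\theta_0)$ and $J_\Phi=\omega^\top x\{y-g(S)\}$. If $p=o(n)$, then*
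$$\sqrt n\{\Phi(\hat\theta)-E\Phi(\hat\theta)\}-\mathbb G_nJ_\Phi\to0\quad\text{in }L_2 .$$

*Proof.* The Efron–Stein inequality states that $\operatorname{var}X\le\sum_iE(X-X_i)^2$ whenever $X_i$ does not involve $D_i$. Apply it to $X=\Phi(\hat\theta)-\mathbb P_nJ_\Phi$. By symmetry it suffices to prove
$$E\big[n\{\Phi(\hat\theta)-\Phi(\hat\theta_1)\}-J_\Phi(D_1)\big]^2\to0.\tag{C.2}$$
The complement of $\mathcal E$ contributes $o(1)$.

We use a leave-one-out Newton step, as in El Karoui et al. (2013). Put
$$\hat A=\nabla^2L_{\{1\}}(\hat\theta_1),\qquad\hat r=y_1-g(\hat\theta^\top x_1),\qquad\Delta=n^{-1}\hat A^{-1}x_1\hat r .$$
On $\mathcal E$ we have $\|\Delta\|\le C\sqrt d/n$, and the score equations give $\nabla L_{\{1\}}(\hat\theta)=\hat A\Delta$. By Taylor's formula,
$$\nabla L_{\{1\}}(\hat\theta_1+\Delta)-\nabla L_{\{1\}}(\hat\theta)=n^{-1}\sum_{j\ge2}x_jr_j,\qquad|r_j|\le(x_j^\top\Delta)^2 .$$
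Hence (B.1) and (B.2) yield
$$\|\hat\theta-\hat\theta_1-\Delta\|^2\le Cn^{-5}\sum_{j\ge2}(x_j^\top\hat A^{-1}x_1)^4 .$$

Let $\mathcal E_1\supseteq\mathcal E$ be the event on which $\|\hat\theta_1-\theta_0\|\le C\epsilon_n$, $\|\hat A^{-1}\|\le1/\kappa_1$ and $\max_{j\ge2}\|x_j\|\le C\sqrt d$. It is independent of $D_1$. Integrating first over $x_1$, the right side above has expectation at most $Cd^2/n^4$ on $\mathcal E_1$. Also $n\|\hat\theta-\hat\theta_1\|^2\le Cd/n$ on $\mathcal E$. Thus, on $\mathcal E$ and up to an error of $L_2$ norm $O(d/n)$,
$$n\{\Phi(\hat\theta)-\Phi(\hat\theta_1)\}=\hat\omega^\top x_1\hat r,\qquad\hat\omega=\hat A^{-1}\nabla\Phi(\hat\theta_1).$$

The vector $\hat\omega$ is independent of $D_1$ and bounded on $\mathcal E_1$, and $\|\hat\omega-\omega\|=o_p(1)$ by (C.1). On $\mathcal E$,
$$|\hat r-\{y_1-g(\theta_0^\top x_1)\}|\le|(\hat\theta_1-\theta_0)^\top x_1|+Cd/n .$$
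Integrating over $D_1$ with (C1), and then using bounded convergence, proves (C.2). ∎

Lemma 2 with $\Phi=R$, together with part (a), gives the required expansion about $ER(\hat\theta)$.

It remains to compare the two averages. The function $\mathrm{FPR}(\theta_0,\cdot)$ has slope at least $1/C$ near $q_0$, so consistency of $\hat\theta$ gives $\bar q-q_0\to0$. Put $W=\mathrm{FPR}(\hat\theta,\bar q)-u$. Then $EW=0$, and $EW^2=O(1/n)$ by Lemma 2. On $\mathcal E$,
$$\mathrm{TPR}(\hat\theta,\bar q)=R(\hat\theta,u+W)=R(\hat\theta)+\dot RW+O(\epsilon_n|W|+W^2).$$
Taking expectations gives $\overline{\mathrm{ROC}}(u)=ER(\hat\theta)+o(n^{-1/2})$. ∎

## D. Proof of Theorem 2

*Nuisance estimates.* Deleting half of $\mathcal L$ in (2.1) amounts to halving the sample size and doubling the penalty. Appendices A and B therefore apply to the remaining half. In particular, its ROC estimate is consistent, and (A.3) gives $\|\check\theta-\theta_0\|+|\check c-c_0|=O_p(\epsilon_n)$.

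With $\theta_0$ in place of $\check\theta$, the mean of (3.1) is
$$\int K(w)\nabla H_a\{\theta_0-(t+hw)e_0\}\,dw=\nabla H_a(\theta_0-te_0)+O(h).$$
The average has total variance $O\{p/(nh^2)\}$, and its first coordinate has variance $O\{1/(nh^2)\}$. These bounds are uniform in $t$.

By (B.1) and the Lipschitz property of $K$, restoring $\check\theta$ and moving $t$ by $O_p(\epsilon_n)$ changes the first coordinate by $O_p(\epsilon_n/h^2)$. For ML, the same bound holds for the whole vector. Hence $\dot R$ is consistently estimated. For ML, so is $\nabla R$, and by (C.1) so is $A^{-1}\nabla R$, both in Euclidean norm.

Conditioning on an independent $x$, the same bounds give $\check f_a(\check\theta^\top x)-f_a(S)=o_p(1)$. The density $f=f_0+f_1$ of $S$ satisfies
$$P\{f(S)\le\zeta\}\le2M\zeta+P(|S|>M)\qquad\text{for all }M,\zeta>0,$$
so $1/f(S)=O_p(1)$. By bounded convergence, the default imputation satisfies (3.2) with $\eta^*=f_1(S)/f(S)=E(y\mid S)$.

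For any imputation satisfying (3.2), it now follows from (A.1), (C1) and Cauchy–Schwarz that
$$\|\check\psi_k-\psi\|_{L_2(P)}+\|\check Z_k-Z\|_{L_2(P)}=o_p(1).\tag{D.1}$$

*Expansion.* Condition on the half used to build $\check Z_k$. Replacing $\check Z_k$ by $Z$ in
$$\rho n^{-1/2}\sum_{i\in\mathcal L_k}\{\check Z_k(x_i)-\mathbb P_N\check Z_k\}$$
causes a centered error. Its mean square is at most $\rho^2(1+n/N)\|\check Z_k-Z\|_{L_2(P)}^2=o_p(1)$, since $\rho^2(1+n/N)=\rho$. Therefore
$$\sqrt n(\tilde R-\hat R)=\hat t^\top\Xi+o_p(1),\qquad\Xi=\rho(\mathbb G_nZ-\sqrt{n/N}\,\mathbb G_NZ).$$
The covariance matrix of $\Xi$ is $\rho\Sigma$, where $\Sigma=\operatorname{var}Z$.

Put $\mathcal V(t)=\operatorname{var}(\psi-t^\top Z)$. Both $\psi$ and $Z$ have bounded fourth moments. With (D.1) and a conditional Markov inequality, this gives $\sup_{[0,1]^2}|\hat{\mathcal V}-\mathcal V|=o_p(1)$, and hence $\hat V-V=o_p(1)$. Since $t_*$ minimizes a quadratic over a convex set,
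$$(\hat t-t_*)^\top\Sigma(\hat t-t_*)\le\mathcal V(\hat t)-\mathcal V(t_*)=o_p(1).$$
Even if $\Sigma$ is singular, we can write $\Xi=\Sigma^{1/2}\Xi'$ with $E\|\Xi'\|^2\le2$. Thus $(\hat t-t_*)^\top\Xi=o_p(1)$, and Theorem 1 gives (3.3).

The leading term has variance $\operatorname{var}\psi-2\rho\operatorname{cov}(\psi,b)+\rho\operatorname{var}b=V$. Lyapunov's theorem gives normality.

For (i), compare with $t=(0,0)^\top$. For (ii), the choice $t=(1,0)^\top$ gives $t^\top Z=E(\phi\mid S)$, which is the best function of $S$ when $\psi=\phi$. For (iii), the choice $t=(1,1)^\top$ gives $E(\psi\mid x)$, which is the best function of $x$. ∎

## E. Proof of Theorem 3

Let $dQ/dP=1+k/\sqrt n$ with $|k|\le M$. The likelihood ratio of $\mathcal L$ has second moment at most $e^{M^2}$. Hence $Q(\mathcal E^c)=O(n^{-3/2})$, and functions of $\mathcal L$ that vanish in $L_2(P)$ also vanish in $L_1(Q)$.

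By (A.1), uniformly for $\|\theta-\theta_0\|\le C\epsilon_n$ and bounded $z$,
$$Q\{\theta^\top x>c(\theta)+z/\sqrt n,\ y=a\}=H_a\{\theta-c(\theta)e_0\}+\frac{E\{k\chi1(y=a)\}-zf_a(c_0)+o(1)}{\sqrt n}.$$
Inverting as in Appendix A gives $\sqrt n\{R_Q(\theta)-R_P(\theta)\}=E(\phi k)+o(1)$. For ML, Lemma 2 also gives $\sqrt n\{E_QR_P(\hat\theta)-E_PR_P(\hat\theta)\}=E(Jk)+o(1)$. For either target, therefore,
$$\sqrt n(R_Q^\dagger-R_P^\dagger)=E(\psi k)+o_p(1)\quad\text{under }Q.\tag{E.1}$$

Let $\psi_B$ be the centered version of $\psi1(|\psi|\le B)$, and put $k_B=\psi_B-\rho E(\psi_B\mid x)$. Consider the submodel $k=tk_B$. Its unlabeled density ratio is $1+t(1-\rho)E(\psi_B\mid x)/\sqrt n$. Expanding the two log likelihoods shows local asymptotic normality, with information
$$I_B=Ek_B^2+(N/n)(1-\rho)^2\operatorname{var}E(\psi_B\mid x)=\operatorname{var}\psi_B-\rho\operatorname{var}E(\psi_B\mid x).$$

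By (E.1), the statistic $\sqrt n(\mathcal T-R_P^\dagger)$ is an estimator of $tE(\psi k_B)$ in this submodel. Pass to subsequences along which $I_B$ and $E(\psi k_B)$ converge. The local asymptotic minimax theorem (van der Vaart, 1998, Chapters 8 and 9) bounds the risk in Theorem 3 below by the limit of $\{E(\psi k_B)\}^2/I_B$. Since $E\psi^4\le C$, both $I_B-V^*$ and $E(\psi k_B)-V^*$ vanish uniformly in $n$ as $B\to\infty$. This proves the lower bound.

For equality, take any sequence $Q\in\mathcal N_n(M)$. The remainders involving only $\mathcal L$ stay negligible by contiguity. The variance calculations in Appendix D also hold under $Q$, because the two samples share their predictor law and $dQ/dP\to1$ uniformly. The leading term of (3.3) then has mean $E(\psi k)$, which cancels the shift (E.1), and variance $V^*+o(1)$. Thus $\sqrt n(\hat R-R_Q^\dagger)$ converges in law to $N(0,V_\infty)$. ∎

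## F. Proof of Theorem 4

Let $\hat\alpha$ be the cosine between $\hat\beta$ and $v$, with $\hat\alpha=0$ if $\hat\beta=0$. We show that (3.3) would force $\hat\alpha$ to be close to one, which Fano's inequality forbids. Constants in this proof depend only on $u$.

Under $P_{t,v}$ we have $\mu_1=1/2$. A standardized score with cosine $\alpha$ and threshold $c$ has true positive rate
$$2E\big[1(W>c)\,g\{t(\alpha W+\sqrt{1-\alpha^2}\,W')\}\big],$$
where $W$ and $W'$ are independent standard normal variables. Replacing $t$ by $-t$ gives the false positive rate. These functions are smooth in $(t,c)$, uniformly in $\alpha\in[-1,1]$. They equal $P(W>c)\pm t\alpha\nu(c)/2+O(t^2)$, where $\nu$ is the normal density.

Let $r(t,\alpha)$ be the ROC value at $u$, and let $\nu_u$ be the normal density at the upper $u$-quantile. For small $t$, the implicit function theorem gives
$$\partial_tr(t,\alpha)=\alpha\nu_u+O(t),\qquad|\partial_t^2r(t,\alpha)|\le C.\tag{F.1}$$
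The same expansions show that both averaged targets have the form
$$u+t\nu_uE_{t,v}\hat\alpha+O(t^2).\tag{F.2}$$

Suppose that some estimator satisfies (3.3) along every sequence, with $t_1$ small and $t_0=t_1^2$. Fix a sequence $v_n$, and index all quantities by $t$. The estimator then equals $R_t^\dagger+\Lambda_t+o_p(n^{-1/2})$, where
$$\Lambda_t=\mathbb P_n(\phi_t-\rho b_t)+\rho\mathbb P_Nb_t .$$

Take sequences $t$ and $t'=t+\zeta/\sqrt n$ in $[t_0,t_1]$, with $0\le\zeta\le1$. The two experiments are mutually contiguous, since the law of $x$ is unchanged and the logistic parameter moves by $O(n^{-1/2})$. Also $\phi_{t'}-\phi_t$ and $b_{t'}-b_t$ vanish in $L_2$. Therefore
$$\sqrt n(\Lambda_t-\Lambda_{t'})=\sqrt n(E_{t'}-E_t)\phi_{t'}+o_p(1)=\zeta\,\partial_tr(t,1)+o_p(1).$$
For the last equality, note that $(E_{t'}-E_t)\phi_{t'}$ is the change in the true positive rate minus $\dot R_{t'}$ times the change in the false positive rate, both at the threshold for $t'$. Subtracting the two expansions of the estimator gives
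$$\sqrt n(R_{t'}^\dagger-R_t^\dagger)=\zeta\,\partial_tr(t,1)+o_p(1).\tag{F.3}$$

For the realized target, the left side is $\zeta\,\partial_tr(t,\hat\alpha)+o(1)$. Taking $t'=t_1$ and $\zeta=1$, we obtain $1-\hat\alpha\le Ct_1+o_p(1)$ from (F.1).

For an averaged target, (F.3) is deterministic. It holds along every sequence, and hence uniformly. Summing over $\lceil\sqrt n\rceil$ equal steps gives
$$R_{t_1}^\dagger-R_{t_0}^\dagger=r(t_1,1)-r(t_0,1)+o(1).$$
Now apply (F.1) and (F.2), recalling that $t_0=t_1^2$. For all three targets and every sequence $v_n$, we conclude that
$$\limsup_nE_{t_1,v_n}(1-\hat\alpha)\le Ct_1.\tag{F.4}$$

The sparse Varshamov–Gilbert bound (Massart, 2007, Lemma 4.10) supplies, for large $p$, a set of $s$-sparse unit vectors with pairwise distances at least $1/2$. Its log-cardinality is at least $\kappa_3s\log(ep/s)\ge\kappa_3\gamma n$, for a universal $\kappa_3>0$. When $s>p/8$, apply the bound with sparsity $\lfloor p/8\rfloor$.

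The Kullback–Leibler divergence between any two of the corresponding experiments is at most $nt_1^2\|v-v'\|^2/8\le nt_1^2/2$. The unlabeled data contribute nothing to it. If $\hat\alpha>31/32$, then $v$ is the unique member of the set within distance less than $1/4$ of $\hat\beta/\|\hat\beta\|$.

For $t_1^2\le\kappa_3\gamma/2$ and large $n$, Fano's inequality therefore gives a $v_n$ with $P_{t_1,v_n}(\hat\alpha\le31/32)\ge1/2$. Then $E_{t_1,v_n}(1-\hat\alpha)\ge1/64$, which contradicts (F.4) when $t_1$ is small enough. ∎
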